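\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Rem}{Rem}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\Ec}{\mathcal E_{\mathrm{col}}}
\newcommand{\F}{\mathcal F}

\begin{document}

\textbf{\Large A bound state of the quantum melting crystal}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

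{\em Abstract.} The quantum melting crystal was introduced by Dijkgraaf, Orlando and Reffert as a Hamiltonian whose ground state is a sum of plane partitions weighted by volume. They conjectured that it has the same mass gap as its analogues in one and two dimensions. In this paper, we disprove the conjecture for every value of the parameter $q$, by a relative margin that does not vanish in the continuum limit $q \to 1$. The proof rests on an exact three-term identity for observables attached to the diagonal slices of a plane partition. Finally, we show that the conjectured value is precisely the bottom of the essential spectrum, so that the lowest excitation of the crystal is a bound state.

\vspace{12pt} \hrule
\setcounter{tocdepth}{1}
\tableofcontents
\vspace{12pt} \hrule

\section{Introduction}

Okounkov, Reshetikhin and Vafa identified the topological vertex with the partition function of a melting crystal corner, whose configurations are plane partitions~\cite{ORV}. Dijkgraaf, Orlando and Reffert promoted this statistical model to a quantum system, and studied it alongside its analogues in one and two dimensions~\cite{DOR}. The one-dimensional crystal is a particle on a half-line. The two-dimensional crystal is a kink sector of the XXZ ferromagnet, whose gap was calculated by Koma and Nachtergaele~\cite{KN}. These two systems have the same mass gap, and numerical evidence led to the conjecture that the three-dimensional crystal shares it~\cite{DOR}. We will show that it never does.

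Fix $0<q<1$ and take a Hilbert space with an orthonormal basis $|\pi\rangle$ indexed by plane partitions. Write $\Add(\pi)$ and $\Rem(\pi)$ for the sets of cubes that can be added to and removed from $\pi$. The Hamiltonian of~\cite{DOR}, at the Rokhsar--Kivelson point and with unit coupling, is
\[
H|\pi\rangle = \sum_{c\in\Add(\pi)} \left( q^{1/2}|\pi\rangle - |\pi+c\rangle \right) + \sum_{c\in\Rem(\pi)} \left( q^{-1/2}|\pi\rangle - |\pi-c\rangle \right) .
\]
It is non-negative, and its kernel is spanned by $\sum_\pi q^{|\pi|/2}|\pi\rangle$. It is convenient to rescale by setting $L := \sqrt q\, H$, and to write $\gamma$ for the spectral gap of $L$. The mass gap conjecture predicts that the gap of $H$ is $q^{1/2}+q^{-1/2}-2$, or equivalently that $\gamma$ is equal to
\[
\lambda := (1-\sqrt q)^2 \ .
\]
Our main result is stated below, and its proof is completed in Theorem~\ref{main}.

\begin{thm*}
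There is an absolute constant $\kappa>0$ such that, for every $0<q<1$,
\[
\frac{\lambda^2}{1+q} \leq \gamma \leq (1-\kappa\sqrt q)\,\lambda \ .
\]
The bottom of the essential spectrum of $L$ is $\lambda$, so $\gamma$ is an isolated eigenvalue of finite multiplicity. As $q\to0$, we have $\gamma = 1-\frac{3}{\sqrt2}\sqrt q+O(q)$.
\end{thm*}

So the conjectured value is the threshold of the continuum, and there is always a normalisable excited state beneath it. The expansion at $q=0$ shows that the factor $\sqrt q$ in the upper bound has the correct order. We do not determine whether $\gamma/\lambda$ stays bounded away from zero as $q\to1$.

The quantum crystal was later reformulated by Araujo, Orlando and Reffert~\cite{AOR}, and the conjecture is recorded as open by Araujo~\cite{Ara}. The closest rigorous results come from probability, since $-L$ is conjugate to the generator of the biased single-flip dynamics on plane partitions. Greenberg, Pascoe and Randall proved that this dynamics has a positive gap for small $q$~\cite{GPR}. Caputo, Martinelli and Toninelli proved positivity for all $q<1$, with a constant that is not explicit~\cite{CMT1}. Neither result decides the conjecture.

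The upper bound comes from comparing single flips with a dynamics that resamples a whole column at once. The latter acts on a sequence of observables $X_t$, indexed by $t \in \Z$, as a free particle on a line with threshold energy $\lambda$. Single flips are less effective than column moves on these observables, and the loss behaves like an attractive potential on the line. Such a potential creates a bound state however weak it is, as is familiar for Schr\"odinger operators~\cite{Sim}. In two dimensions, the corresponding column moves are themselves single flips and there is no loss.

The necessary setup occupies Sections~\ref{sec:form}, \ref{sec:columns} and~\ref{sec:X}.
\begin{itemize}
\item In Sections~\ref{sec:form} and~\ref{sec:columns}, we express $\gamma$ variationally and record some elementary facts about plane partitions.
\item In Section~\ref{sec:X}, we introduce the observables $X_t$, which come from the quantum torus Lie algebra~\cite{NT}, and prove the three-term identity that they satisfy. Calculating one covariance in two ways then yields a quantity that is the same on every slice.
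\end{itemize}

The bounds on the gap are obtained in Sections~\ref{sec:dynamics} to~\ref{sec:one}.
\begin{itemize}
\item In Section~\ref{sec:dynamics}, we show that the column dynamics has gap exactly $\lambda$, which gives the lower bound on $\gamma$.
\item In Section~\ref{sec:defect}, we measure the difference between the two dynamics and disprove the conjecture in Corollary~\ref{false}.
\item In Sections~\ref{sec:zero} and~\ref{sec:one}, we analyse the limits $q\to0$ and $q\to1$.
\end{itemize}

The essential spectrum is the subject of Sections~\ref{sec:corners} and~\ref{sec:ess}.
\begin{itemize}
\item In Section~\ref{sec:corners}, we prove that a state with many removable cubes has large energy.
\item In Section~\ref{sec:ess}, we deduce that the essential spectrum begins at $\lambda$. The pieces are assembled in Section~\ref{sec:gap}.
\end{itemize}

Our use of column moves follows the work of Luby, Randall and Sinclair~\cite{LRS}, Wilson~\cite{Wil}, and Caputo, Martinelli and Toninelli~\cite{CMT2} on uniformly random tilings. The proofs below are nevertheless self-contained, apart from MacMahon's formula and textbook facts from probability and spectral theory.

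\section{From the quantum crystal to a Dirichlet form} \label{sec:form}

Let $\N=\{0,1,2,\ldots\}$ and refer to elements $c=(i,j,k)$ of $\N^3$ as cubes. A plane partition is a finite set $\pi\subset\N^3$ that is closed downwards in the product order. Its removable cubes are its maximal elements, and its addable cubes are the minimal elements of its complement. Let $R(\pi)$ and $A(\pi)$ be the numbers of these. MacMahon's formula states that $M(q):=\sum_\pi q^{|\pi|}=\prod_{n\geq1}(1-q^n)^{-n}$, which is finite for all $q<1$. Expectations, variances and norms of functions of $\pi$ refer to the probability measure
\[
\mu(\pi):=q^{|\pi|}/M(q) \ .
\]
All functions are real-valued. The unitary map $f\mapsto\sum_\pi f(\pi)\mu(\pi)^{1/2}|\pi\rangle$ identifies the quadratic form of $L$ with
\[
\En(f):=\E\sum_{c\in\Rem(\pi)}\big(f(\pi)-f(\pi-c)\big)^2 \ .
\]

This form is closed on the domain $\mathcal D:=\{f\in L^2(\mu) : \En(f)<\infty\}$, and finitely supported functions are dense in $\mathcal D$. To see this, let $\chi_n$ be $1$ for $|\pi|\leq n$, be $0$ for $|\pi|\geq2n$, and be linear in $|\pi|$ in between. Since $R(\pi)\leq|\pi|$, we have
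\[
\En(f-\chi_nf)\leq 2\,\E\bigg[1_{|\pi|>n}\sum_{c\in\Rem(\pi)}\big(f(\pi)-f(\pi-c)\big)^2\bigg]+\frac4n\|f\|^2\longrightarrow0 \ .
\]
So $(\En,\mathcal D)$ is the form of the Friedrichs extension of $L$ from finitely supported vectors, and this is the operator that we study. Its kernel consists of the constants, and
\begin{equation} \label{gapdef}
\gamma=\inf\left\{\frac{\En(f)}{\Var f} : f\in\mathcal D \text{ is not constant}\right\} .
\end{equation}

\section{Corners and columns} \label{sec:columns}

The following bound is familiar from the theory of monomial ideals in three variables~\cite[Chapter~3]{MS}.

\begin{lemma} \label{AR}
Every plane partition satisfies $A(\pi)\leq2R(\pi)+1$.
\end{lemma}

\begin{proof}
List the removable cubes $(i,j,k)$ in order of decreasing $k$. Starting from the empty Young diagram, adjoin the rectangles $[0,i]\times[0,j]$ in this order. Every horizontal layer of $\pi$ occurs in the resulting sequence of diagrams. The empty diagram has one addable square. Each step creates at most two more, since a new addable square has first coordinate $i+1$ or second coordinate $j+1$, and addable squares are pairwise incomparable. Finally, the addable cubes of $\pi$ lie over distinct squares, each of which is addable for some layer.
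\end{proof}

Write $\pi_{ij}$ for the height of the column over $(i,j)$, with the convention that $\pi_{ij}=\infty$ if $i$ or $j$ is negative. We say that this column lies on the {\bf diagonal} $t=i-j$. Set
\[
a_{ij}:=\max(\pi_{i+1,j},\pi_{i,j+1}), \qquad b_{ij}:=\min(\pi_{i-1,j},\pi_{i,j-1}), \qquad m_{ij}:=b_{ij}-a_{ij} \ .
\]
Given all other columns, the number $n=\pi_{ij}-a_{ij}$ takes each integer value $0\leq n\leq m_{ij}$ with probability proportional to $q^n$. The column contains a removable cube exactly when $n\geq1$. Note that $m_{00}=\infty$, while $m_{ij}=0$ for all but finitely many columns. The constraints only link adjacent diagonals. So for any set of diagonals of the same parity, the columns on those diagonals are independent given the remaining columns.

Within a single column, we will use the following Hardy inequality.

\begin{lemma} \label{hardy}
Let $g$ be a bounded function on the integers $r\leq n\leq m$, where $m$ may be infinite. Then
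\[
\sum_{n=r+1}^m q^n\big(g(n)-g(n-1)\big)^2\geq\lambda\sum_{n=r}^m q^n\big(g(n)-g(r)\big)^2 \ .
\]
\end{lemma}

\begin{proof}
The sequence $u(n)=q^{n/2}(g(n)-g(r))$ is square-summable and vanishes at $r$. The left side is the squared norm of $u(n)-\sqrt q\,u(n-1)$, and this norm is at least $(1-\sqrt q)\|u\|$ by the triangle inequality.
\end{proof}

We also need columns in the other two directions. Let $e_1,e_2,e_3$ be the standard basis of $\Z^3$ and put $\widehat\pi:=\pi\cup(\Z^3\setminus\N^3)$, which is closed downwards.

\begin{defn}
A cube $c$ is {\bf free} in the direction $\alpha$ if $c-e_\beta\in\widehat\pi$ and $c+e_\beta\notin\widehat\pi$ for both $\beta\neq\alpha$. It is {\bf loose} in the direction $\alpha$ if, in addition, one of $c\pm e_\alpha$ is a cube that is free in that direction.
\end{defn}

Thus, $(i,j,k)$ is free in the direction $3$ when $a_{ij}\leq k<b_{ij}$, and loose when also $m_{ij}\geq2$.

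\begin{lemma} \label{loose}
If $c$ is removable, then one of $c$, $c+e_1$, $c+e_2$, $c+e_3$ is loose in some direction.
\end{lemma}

\begin{proof}
A removable cube is free in every direction. If $c+e_\alpha-e_\beta\notin\widehat\pi$ for all $\alpha\neq\beta$, then $c-e_3$ is a cube that is free in the direction $3$, so $c$ is loose.

Otherwise, we may permute the coordinates so that $c':=c+e_3$ satisfies $c'-e_1\in\widehat\pi$. Note that $c'\notin\widehat\pi$. If $c'-e_2\in\widehat\pi$, then $c'$ is free in the direction $3$, so $c$ is again loose. If $c'-e_2\notin\widehat\pi$, then $c'$ and $c'-e_2$ lie outside $\widehat\pi$, while their translates by $-e_1$ and $-e_3$ lie inside it. Both are then free in the direction $2$, so $c'$ is loose.
\end{proof}

\section{The observables \texorpdfstring{$X_t$}{Xt}} \label{sec:X}

Give the cube $c=(i,j,k)$ the weight $w(c):=q^{k-(i+j)/2}$. Using the notation $[n]:=(1-q^n)/(1-q)$, define
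\[
X_t(\pi):=\sum_{c\in\pi,\ i-j=t}w(c)=\sum_{i-j=t}q^{-(i+j)/2}\,[\pi_{ij}] \qquad \text{for } t\in\Z \ .
\]
A diagonal has at most $\sqrt{|\pi|}$ nonempty columns, so
\begin{equation} \label{Xbound}
0\leq X_t(\pi)\leq(1-q)^{-2}\,q^{-|t|/2-\sqrt{|\pi|}} \ .
\end{equation}
Since $M(q')$ is finite for all $q'<1$, each $X_t$ lies in $L^2(\mu)$. Let $\F_t$ be the $\sigma$-algebra generated by the columns that are not on the diagonal $t$.

\begin{lemma} \label{ward}
For every $t\in\Z$, we have
\[
(1+q)\,\E[X_t\mid\F_t]=\sqrt q\,(X_{t-1}+X_{t+1})+\frac{q}{1-q}\,1_{t=0} \ .
\]
\end{lemma}

\begin{proof}
If $h$ takes values $a\leq h\leq b$ with probability proportional to $q^h$, then the mean of $q^h$ is $(q^a+q^{b+1})/(1+q)$. Hence, the mean of $(1+q)[h]$ is $[a]+q[b]$, and the left side of the lemma is
\[
\sum_{i-j=t}q^{-(i+j)/2}\big([a_{ij}]+q[b_{ij}]\big) \ .
\]
Here, $[a_{ij}]$ and $[b_{i+1,j+1}]$ have the same coefficient $q^{-(i+j)/2}$. The numbers $a_{ij}$ and $b_{i+1,j+1}$ are the maximum and minimum of $\pi_{i+1,j}$ and $\pi_{i,j+1}$. So these two terms sum to $\sqrt q$ times the contribution of the columns $(i+1,j)$ and $(i,j+1)$ to $X_{t+1}+X_{t-1}$.

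The only unpaired term is $q^{1-|t|/2}[b]$ for the first column of the diagonal. For $t>0$, it equals $q^{1-t/2}[\pi_{t-1,0}]$, which supplies the one missing column of $\sqrt q\,X_{t-1}$. The case $t<0$ is symmetric. For $t=0$, no column is missing and the term is $q[\infty]=q/(1-q)$.
\end{proof}

\begin{remark}
If $\nu$ is the partition on the diagonal $t$, then $(q-1)q^{|t|/2}X_t=\sum_{n\geq1}(q^{\nu_n-n+1}-q^{-n+1})$. This is the eigenvalue of a generator of the quantum torus Lie algebra on the Fock space vector labelled by $\nu$. Nakatsu and Takasaki derived symmetries of the melting crystal by commuting such generators through its transfer matrices~\cite{NT}, and Lemma~\ref{ward} may be regarded as a local form of that calculation. Its counterpart for uniform tilings of a finite region is the discrete heat equation used by Wilson~\cite{Wil}.
\end{remark}

For a sequence $\phi$ indexed by $\Z$, put $(K\phi)_t:=(1+q)\phi_t-\sqrt q\,(\phi_{t-1}+\phi_{t+1})$ and $(\nabla\phi)_t:=\phi_{t+1}-\phi_t$. When $\phi$ has finite support,
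\begin{equation} \label{Kform}
\langle\phi,K\phi\rangle=\lambda\|\phi\|^2+\sqrt q\,\|\nabla\phi\|^2 \ .
\end{equation}
Lemma~\ref{ward} gives two expressions for the following random variable of mean zero.
\begin{equation} \label{Zdef}
Z_t:=(1+q)\big(X_t-\E[X_t\mid\F_t]\big)=(KX)_t-\frac q{1-q}\,1_{t=0}
\end{equation}

\begin{prop} \label{constant}
Set $D:=q/(1-q)$. For all $s,t\in\Z$, we have
\[
(1+q)\,\E\Var(X_t\mid\F_t)=D \qquad\text{and}\qquad \Cov(Z_t,X_s)=D\,1_{s=t} \ .
\]
\end{prop}

\begin{proof}
Let $D_t:=(1+q)\,\E\Var(X_t\mid\F_t)$. Since $X_s$ is $\F_t$-measurable for $s\neq t$, the first expression in~\eqref{Zdef} gives $\Cov(Z_t,X_s)=D_t1_{s=t}$. Now calculate $\Cov(Z_t,Z_{t+1})$ in two ways. Substituting the second expression for $Z_{t+1}$ gives $-\sqrt q\,D_t$, while substituting it for $Z_t$ gives $-\sqrt q\,D_{t+1}$. So $D_t$ does not depend on $t$, and we may evaluate it as $t\to\infty$.

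For $t\geq0$, let $E_t$ be the event that $(t,0,0)\in\pi$, and write $X_t=q^{-t/2}1_{E_t}+X_t'$. If $X'_t\neq0$, then $\pi$ contains $(t,0,1)$ or $(t+1,1,0)$, so $|\pi|\geq2t$. Combining~\eqref{Xbound} with $1_{|\pi|\geq2t}\leq q^{3t/2-3|\pi|/4}$ gives, for fixed $q$,
\[
\E X_t'=O(q^t) \qquad\text{and}\qquad \|X_t'\|^2=O(q^{t/2}) \ .
\]
Similarly, $\mu(E_t)=O(q^{3t/4})$. Therefore $\E X_t\to0$ as $t\to\infty$, and also as $t\to-\infty$ by symmetry. The recurrence obtained by taking expectations in~\eqref{Zdef} has only one solution with this decay, namely
\begin{equation} \label{mean}
\E X_t=v\,q^{|t|/2}, \qquad\text{where } v:=\frac q{(1-q)^2} \ .
\end{equation}
It follows that $q^{-t}\mu(E_t)\to v$. As $E_{t+1}\subset E_t$, we obtain $\Var X_t\to v$ and $\Cov(X_t,X_{t+1})\to\sqrt q\,v$. Hence, $D_t=\Cov((KX)_t,X_t)$ tends to $(1+q-2q)v=D$.
\end{proof}

\begin{cor} \label{variance}
For nonzero $\phi$ of finite support, put $X_\phi:=\sum_t\phi_tX_t$ and $Z_\phi:=\sum_t\phi_tZ_t$. Then
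\[
\|Z_\phi\|^2=D\,\langle\phi,K\phi\rangle \qquad\text{and}\qquad \Var X_\phi\geq\frac{D\,\|\phi\|^4}{\langle\phi,K\phi\rangle} \ .
\]
\end{cor}

\begin{proof}
Proposition~\ref{constant} gives $\Cov(Z_\phi,X_\psi)=D\langle\phi,\psi\rangle$. The equality is the case $\psi=K\phi$. The inequality follows from the case $\psi=\phi$ by the Cauchy--Schwarz inequality.
\end{proof}

We will apply this to the sequence $\phi^{(n)}$ that is $1$ for $|t|\leq n$, is $0$ for $|t|\geq2n$, and is linear in between. It satisfies
\begin{equation} \label{trap}
2n\leq\|\phi^{(n)}\|^2\leq4n \qquad\text{and}\qquad \|\nabla\phi^{(n)}\|^2=2/n \ .
\end{equation}

\section{The column dynamics} \label{sec:dynamics}

Let $\Var_{ij}$ denote the variance given all columns other than $(i,j)$. Resampling every column at rate $1+q$ gives the Dirichlet form
\[
\Ec(f):=(1+q)\sum_{i,j}\E\Var_{ij}f \ .
\]
For this form, the conjectured value of the gap is correct. The lower bound is a monotone coupling argument in the style of~\cite{Wil}, with an exponentially weighted distance as in~\cite{GPR}.

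\begin{prop} \label{colgap}
The infimum of $\Ec(f)/\Var f$ over non-constant $f\in L^2(\mu)$ is $\lambda$.
\end{prop}

\begin{proof}
Conditional independence and Proposition~\ref{constant} give $\Ec(X_\phi)=D\|\phi\|^2$. By Corollary~\ref{variance}, the infimum is at most $\langle\phi,K\phi\rangle/\|\phi\|^2$, which tends to $\lambda$ for $\phi=\phi^{(n)}$.

For the reverse inequality, let $P$ and $Q$ be the conditional expectations given the odd and the even diagonals respectively, acting on functions of mean zero. The Efron--Stein inequality and the bound $\|P+Q\|\leq1+\|PQ\|$ for orthogonal projections give
\[
\frac{\Ec(f)}{1+q}\geq\|f-Pf\|^2+\|f-Qf\|^2\geq(1-\|PQ\|)\,\|f\|^2 \ .
\]
So it suffices to show that $\|PQ\|\leq\tau:=2\sqrt q/(1+q)$.

For $\pi\subset\pi'$, let $d_{\rm odd}$ and $d_{\rm even}$ be the sums of $X_t(\pi')-X_t(\pi)$ over odd and even $t$. Suppose that $g$ is a bounded function of the odd diagonals, has mean zero, and satisfies $|g(\pi')-g(\pi)|\leq C\,d_{\rm odd}$ whenever $\pi\subset\pi'$. The conditional law of a column is stochastically increasing in $a_{ij}$ and $b_{ij}$. So we can resample the odd diagonals of $\pi$ and $\pi'$ while preserving the inclusion. By Lemma~\ref{ward}, the expected new value of $d_{\rm odd}$ is $\tau\,d_{\rm even}$. Hence $|Qg(\pi')-Qg(\pi)|\leq C\tau\,d_{\rm even}$. The same argument applies with the parities exchanged, and iterating gives
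\[
|(PQ)^ng(\pi)-(PQ)^ng(\emptyset)|\leq C\tau^{2n}\sum_tX_t(\pi) \ .
\]
The sum has finite mean by~\eqref{mean}, so $\langle g,(PQP)^ng\rangle=O(\tau^{2n})$. Thus, the spectral measure of $g$ for the positive operator $PQP$ is supported in $[0,\tau^2]$.

This applies when $g$ is the centred indicator of a fixed configuration of the odd diagonals. Indeed, if that configuration has maximum height $h$, then $g(\pi)\neq g(\pi')$ forces $d_{\rm odd}\geq q^h$. These functions span a dense subspace of the range of $P$, so $\|PQ\|^2=\|PQP\|\leq\tau^2$.
\end{proof}

\begin{cor} \label{lower}
We have $\gamma\geq\lambda^2/(1+q)$.
\end{cor}

\begin{proof}
Applying Lemma~\ref{hardy} with $r=0$ in each column gives $\En(f)\geq\frac{\lambda}{1+q}\Ec(f)$ for bounded $f$. Now use Proposition~\ref{colgap} and the density of finitely supported functions in $\mathcal D$.
\end{proof}

\section{The defect \texorpdfstring{$\delta_t$}{}} \label{sec:defect}

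Let $\rho(c)$ be the probability that $c$ is removable, and let $\sigma(c)$ be the probability that $c$ is loose in the direction $3$. Removing a cube affects only one diagonal, so
\begin{equation} \label{EX}
\En(X_\phi)=\sum_td_t\,\phi_t^2, \qquad\text{where } d_t:=\sum_{c:\ i-j=t}\rho(c)\,w(c)^2 \ .
\end{equation}
Define the {\bf defect} of the diagonal $t$ to be $\delta_t:=D-d_t$.

\begin{lemma} \label{defect}
For every $t\in\Z$, we have
\[
\delta_t\geq\frac{q^2}4\sum_{c:\ i-j=t}\sigma(c)\,w(c)^2\geq0 \ .
\]
\end{lemma}

\begin{proof}
Condition on $\F_t$ and consider a column on the diagonal $t$ with $m=m_{ij}\geq1$. Put $w_0=w(i,j,a_{ij})$ and $n=\pi_{ij}-a_{ij}$. Up to a constant, this column contributes $w_0[n]$ to $X_t$. With $z=q^{m+1}$, the means of $q^n$ and $q^{2n}$ are $(1+z)/[2]$ and $(1+z+z^2)/[3]$. So the contribution of the column to $(1+q)\Var(X_t\mid\F_t)$ is
\[
V:=w_0^2\,\frac{q\,[m]\,[m+2]}{[2]\,[3]} \ .
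\]
Its conditional contribution to $d_t$ is
\[
\frac{w_0^2}{[m+1]}\sum_{n=1}^mq^n\,q^{2(n-1)}=r_mV, \qquad\text{where } r_m:=\frac{[2]\,(1+q^m+q^{2m})}{[m+1]\,[m+2]} \ .
\]
These formulas include the case $m=\infty$. The ratio $r_m$ decreases with $m$, and we have $r_1=1$ and $r_2=1-q/(1+q^2)$. So the two contributions agree when $m=1$. When $m\geq2$, their difference is at least
\[
\frac{q}{1+q^2}\,V\geq\frac{q^2}4\,w_0^2\,[m]\geq\frac{q^2}4\sum_{a_{ij}\leq k<b_{ij}}w(i,j,k)^2 \ .
\]
Sum over the columns, take expectations and apply Proposition~\ref{constant}.
\end{proof}

\begin{prop} \label{binding}
Let $\eta_n:=D^{-1}\sum_{|t|\leq n}\delta_t$. If $n\lambda\eta_n\geq4$, then
\[
\gamma\leq\left(1-\frac{\eta_n}{8n}\right)\lambda \ .
\]
\end{prop}

\begin{proof}
Take $\phi=\phi^{(n)}$ and write $S=\|\phi\|^2$. By~\eqref{EX} and Lemma~\ref{defect}, we have $\En(X_\phi)\leq D(S-\eta_n)$. Use $X_\phi$ in~\eqref{gapdef}, together with Corollary~\ref{variance} and equations~\eqref{Kform} and~\eqref{trap}, to obtain
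\[
\gamma\leq\left(1-\frac{\eta_n}S\right)\left(\lambda+\frac2{nS}\right)\leq\lambda-\frac1S\left(\lambda\eta_n-\frac2n\right)\leq\lambda-\frac{\lambda\eta_n}{8n} \ . \qedhere
\]
\end{proof}

\begin{cor} \label{false}
For every $0<q<1$, we have $\gamma<\lambda$. Moreover, $\gamma/\lambda$ is bounded away from $1$ on each compact subset of $(0,1)$.
\end{cor}

\begin{proof}
The cube $(0,0,0)$ is loose when $\pi$ is empty. So Lemma~\ref{defect} gives $\eta_n\geq q(1-q)/(4M(q))$ for all $n$. This quantity and $\lambda$ are bounded below on a compact subset of $(0,1)$, where Proposition~\ref{binding} therefore applies with a single large value of $n$.
\end{proof}

\section{Analysis of the limit \texorpdfstring{$q\to0$}{q to 0}} \label{sec:zero}

For small $q$, the bound state can be seen directly. The plane partitions with $R(\pi)=1$ are the nonempty rectangular boxes. Call a box a {\bf rod} if it lies along a coordinate axis. Two boxes differ by a single cube only if they are both rods, and the rods form three half-lines that meet at the box of size one. In two dimensions, there are only two half-lines, and they join to form a line.

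\begin{prop} \label{smallq}
As $q\to0$, we have $\gamma=1-\frac3{\sqrt2}\sqrt q+O(q)$.
\end{prop}

\begin{proof}
In terms of $\psi=f\mu^{1/2}$, we have
\begin{equation} \label{psiform}
\En(f)=\sum_\pi\big(R(\pi)+qA(\pi)\big)\psi(\pi)^2-2\sqrt q\sum_\pi\sum_{c\in\Add(\pi)}\psi(\pi)\,\psi(\pi+c)
\end{equation}
whenever the first sum converges. For each pair of adjacent rods, use the inequality
\[
2\,\psi(\pi)\,\psi(\pi+c)\leq\tfrac1{\sqrt2}\,\psi(\pi)^2+\sqrt2\,\psi(\pi+c)^2 \ .
\]
After summing over these pairs, every rod receives the coefficient $3/\sqrt2$.

Equality holds if $\psi(\pi)=2^{(1-|\pi|)/2}$ on rods and $\psi=0$ elsewhere. For this choice, $\|f\|^2=4$ and $\E f=O(\sqrt q)$. Every box has $A=3$, so $\En(f)=4\big(1-\frac3{\sqrt2}\sqrt q+3q\big)$. This proves the upper bound.

For the lower bound, let $q\leq1/64$, and let $\psi$ have finite support with $\psi(\emptyset)=0$. For adjacent nonempty $\pi$ and $\pi'$, where $\pi'$ is not a box, use
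\[
2\sqrt q\,\psi(\pi)\psi(\pi')\leq
\begin{cases}
8q\,\psi(\pi)^2+\frac18\psi(\pi')^2, & \text{if $\pi$ is a box,} \\[2pt]
\frac18\psi(\pi)^2+\frac18\psi(\pi')^2, & \text{otherwise.}
\end{cases}
\]
A box has four neighbours. Any other nonempty plane partition has $R\geq2$ and, by Lemma~\ref{AR}, at most $4R$ neighbours, so it retains a coefficient of at least $R/2\geq1$ in~\eqref{psiform}. Therefore
\[
\En(f)\geq\Big(1-\tfrac3{\sqrt2}\sqrt q-32q\Big)\|f\|^2 \ .
\]
By the cutoff argument of Section~\ref{sec:form}, this holds for all $f\in\mathcal D$ that vanish at $\emptyset$. Apply it to $f-f(\emptyset)$, whose squared norm is at least $\Var f$.
\end{proof}

\section{Analysis of the limit \texorpdfstring{$q\to1$}{q to 1}} \label{sec:one}

Write $q=e^{-1/N}$, so that $N$ is the length scale of a typical plane partition. We show that the defect is a fixed fraction of $D$ on average over this scale. The key point is that $\mu$ is invariant under permutations of the three coordinates, although the observables $X_t$ are not.

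\begin{lemma} \label{spread}
There is an absolute constant $c_0\in(0,1)$ such that $\sum_{|t|\leq6N}\delta_t\geq c_0ND$ for all $N\geq4$.
\end{lemma}

\begin{proof}
Denote the left side by $\Delta$. Since there are at least $N$ integers with $|t|\leq N$,
\begin{equation} \label{split}
ND\leq\sum_{|t|\leq N}(\delta_t+d_t)\leq\Delta+\sum_{c:\ |i-j|\leq N}\rho(c)\,w(c)^2 \ .
\end{equation}
Put $s=k-(i+j)/2$, so that $w(c)^2=e^{-2s/N}$. We split the last sum into three ranges.

First, consider $s>5N$. Exchanging $i$ and $k$ in the inequality $d_u\leq D$ gives
\[
\sum_{c:\ k-j=u}\rho(c)\,q^{2i-j-k}\leq D \qquad\text{for each } u\in\Z \ .
\]
In the present range, $2i-j-k=\frac32(i-j)-s$ is negative, so the sum of $\rho(c)$ over cubes with a given value of $u=k-j$ is at most $D$. Furthermore, $|u-s|\leq N/2$. So this range contributes at most
\[
D\sum_{u>9N/2}e^{1-2u/N}\leq e^{-8}ND \ .
\]

Next, consider $s<-5N$, so that $r:=i+j>10N$ and $w(c)^2\leq e^{r/N}$. Deleting the bottom layer is injective on plane partitions with a given bottom layer $\nu$, so this layer occurs with probability at most $q^{|\nu|}$. Summing over Young diagrams, we obtain
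\[
\sum_k\rho(i,j,k)\leq\mu(\pi_{ij}\geq1)\leq q^{ij/2}\sum_\nu q^{|\nu|/2}\leq e^{-ij/(2N)+4N} \ .
\]
Here, we used that $\log\sum_\nu e^{-x|\nu|}=\sum_{n\geq1}\frac1{n(e^{nx}-1)}\leq\frac2x$. Since $4ij\geq r^2-N^2$, the column $(i,j)$ contributes at most
\[
\exp\left(\frac rN-\frac{r^2}{8N}+\frac N8+4N\right)\leq\exp\left(\frac r4-\frac{5r}4+\frac r2\right)=e^{-r/2} \ .
\]
So this range contributes at most $\sum_{r>40}(r+1)e^{-r/2}<1$. As $ND\geq12$, the first two ranges together contribute at most $ND/2$.

Finally, consider $|s|\leq5N$, where $w(c)^2\leq e^{10}$. Let $B$ be the set of cubes whose coordinates differ pairwise by at most $6N$. It is symmetric, and it contains $c$ and each $c+e_\alpha$ for every $c$ in this range. By Lemma~\ref{loose} and the symmetry of $\mu$, the sum of $\rho(c)$ over the range is at most $12\sum_{c\in B}\sigma(c)$. On $B$, we have $w^2\geq e^{-12}$, so Lemma~\ref{defect} gives $\sum_{c\in B}\sigma(c)\leq4e^{13}\Delta$.

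Substituting these three bounds into~\eqref{split} gives $ND/2\leq(1+48e^{23})\Delta$.
\end{proof}

\begin{prop} \label{largeq}
For $e^{-1/4}\leq q<1$, we have $\gamma\leq(1-c_0^2/520)\,\lambda$.
\end{prop}

\begin{proof}
Take $n=\lceil64N/c_0\rceil$, which lies between $6N$ and $65N/c_0$. Lemma~\ref{spread} gives $\eta_n\geq c_0N$, and we have $\lambda\geq1/(16N^2)$. So $n\lambda\eta_n\geq4$, and Proposition~\ref{binding} applies.
\end{proof}

\section{An energy bound for the number of corners} \label{sec:corners}

We now fix $q$ and turn to states that are supported on large plane partitions. For a positive integer $\ell$, call a removable cube $c$ {\bf tall} in the direction $\alpha$ if the cubes $c,c-e_\alpha,\ldots,c-(\ell-1)e_\alpha$ can be removed in succession. For $\alpha=3$, this means that $\pi_{ij}-a_{ij}\geq\ell$. Let $T_\alpha(\pi)$ be the number of such cubes, and put $T=T_1+T_2+T_3$. Let $h_\alpha(\pi)$ be the number of cubes of $\pi$ on the coordinate axis in the direction $\alpha$.

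\begin{lemma} \label{pigeon}
If $\pi$ is nonempty and $h_\alpha(\pi)\geq\ell R(\pi)$, then $T_\alpha(\pi)\geq1$.
\end{lemma}

\begin{proof}
Take $\alpha=3$. For each positive height that occurs, a maximal square $(i,j)$ with that height carries a removable cube. So at most $R(\pi)$ positive heights occur. Counting $0$ as a height, there are two consecutive heights that differ by at least $\ell$. A maximal square with the larger of these heights carries a tall cube.
\end{proof}

\begin{lemma} \label{tall}
For $0<\varepsilon\leq1$ and $f$ of finite support,
\[
\E[T_\alpha f^2]\leq\frac{1+\varepsilon}\lambda\,\En(f)+\frac{2q^{\ell-1}}{\varepsilon(1-q)}\,\E[Rf^2] \ .
\]
\end{lemma}

\begin{proof}
Take $\alpha=3$. Condition on all columns except $(i,j)$, and regard $f$ as a function $g$ of $n=\pi_{ij}-a_{ij}$. Suppose that $m=m_{ij}\geq\ell$, since otherwise the column has no tall cube. We have $g(n)^2\leq(1+\varepsilon)(g(n)-g(1))^2+\frac2\varepsilon g(1)^2$, so Lemma~\ref{hardy} with $r=1$ gives
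\[
\sum_{n=\ell}^mq^ng(n)^2\leq\frac{1+\varepsilon}\lambda\sum_{n=2}^mq^n\big(g(n)-g(n-1)\big)^2+\frac{2q^{\ell-1}}{\varepsilon(1-q)}\,q\,g(1)^2 \ .
\]
The column contains a removable cube when $n=1$. Normalise, take expectations and sum over the columns.
\end{proof}

\begin{prop} \label{energy}
There is a constant $C_q$ such that every $f$ of finite support satisfies
\[
\E[Rf^2]\leq C_q\big(\En(f)+\|f\|^2\big) \ .
\]
\end{prop}

\begin{proof}
We begin by choosing constants, which depend only on $q$. Take $n_0\geq2$ such that
\[
\theta:=\sum_{|\pi|\geq n_0}|\pi|\,q^{|\pi|}\leq\frac1{32} \ .
\]
Put $p=1/(32n_0)$ and $C_0=n_0(n_0^3+4)$. Take positive integers $r$ and $\ell$ with $(1-p)^r\leq\frac18$ and $6C_0q^{\ell-1}/(1-q)\leq\frac18$, and put $n_1=(r\ell)^3$, which exceeds $n_0$.

For $x\in\pi$, let $\pi[x]:=\{c\in\pi : c\geq x\}$. This is a translate of a plane partition, whose removable and tall cubes are also removable and tall in $\pi$. Moreover, $\pi\setminus\pi[x]$ is a plane partition for which $x$ is addable. Call a removable cube {\bf good} if it lies in some $\pi[x]$ with $n_0\leq|\pi[x]|<n_1$, and let $G(\pi)$ be the number of good cubes.

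First, we control the good cubes. With $x$ ranging over the cubes for which $n_0\leq|\pi[x]|<n_1$, and $\pi'=\pi\setminus\pi[x]$, we have
\[
\E[Gf^2]\leq2\,\E\sum_x|\pi[x]|\,f(\pi')^2+2n_1\,\E\sum_x\big(f(\pi)-f(\pi')\big)^2 \ .
\]
The pair $(\pi,x)$ is determined by $\pi'$, its addable cube $x$ and the shape of $\pi[x]$. So the first term is at most $2\theta\,\E[Af^2]$. For the second term, remove the cubes of $\pi[x]$ one at a time and apply the Cauchy--Schwarz inequality. Each step removes a cube $y$ from some $\pi''$ with $\mu(\pi'')\geq\mu(\pi)$. Given $(\pi'',y)$, the pair $(\pi,x)$ is determined by the set $\pi[x]$, since $\pi=\pi''\cup\pi[x]$. This set contains $y$ and is a translate of a plane partition of size less than $n_1$, so the number of possibilities is bounded in terms of $n_1$. Using Lemma~\ref{AR}, we conclude that for some constant $C_1$,
\begin{equation} \label{good}
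\E[Gf^2]\leq\tfrac18\E[Rf^2]+\|f\|^2+C_1\En(f) \ .
\end{equation}

Next, we count the removable cubes $c$ that are not good. For such a cube, choose a minimal $x\leq c$ with $|\pi[x]|<n_0$. Then $x$ belongs to the set
\[
\mathcal X:=\big\{x\in\pi : |\pi[x]|<n_0, \text{ and } |\pi[x-e_\alpha]|\geq n_1 \text{ whenever } x-e_\alpha\in\N^3\big\} \ .
\]
Hence $R-G\leq n_0|\mathcal X|$. At most $n_0^3T$ elements of $\mathcal X$ lie below a tall cube, since such an element differs from that cube by less than $n_0$ in each coordinate.

To count the other elements of $\mathcal X$, we use the random sampling method of Clarkson and Shor~\cite{CS}. Select every tall cube, and select each of the other removable cubes independently with probability $p$. Let $\pi^*$ be the smallest plane partition containing the selected cubes, so that the mean of $R(\pi^*)$ is at most $pR+T$. Suppose that $x\in\mathcal X$ lies below no tall cube. Then $x\in\pi^*$ with probability at most $n_0p\leq\frac18$. If $x-e_\alpha\in\N^3$, then $\pi[x-e_\alpha]$ has length at least $r\ell$ along one of its axes. By Lemma~\ref{pigeon}, it contains a tall cube or at least $r$ removable cubes. So $x-e_\alpha\notin\pi^*$ with probability at most $\frac18$. Thus, $x$ is addable for $\pi^*$ with probability at least $\frac12$. Lemma~\ref{AR} applied to $\pi^*$ shows that there are at most $4(pR+T)+2$ such elements $x$. Altogether,
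\begin{equation} \label{bad}
R-G\leq\tfrac18R+C_0T+2n_0 \ .
\end{equation}

Finally, Lemma~\ref{tall} with $\varepsilon=1$ gives $C_0\,\E[Tf^2]\leq\frac{6C_0}\lambda\En(f)+\frac18\E[Rf^2]$. Combining this with~\eqref{good} and~\eqref{bad}, we obtain
\[
\tfrac58\,\E[Rf^2]\leq\Big(C_1+\frac{6C_0}\lambda\Big)\En(f)+(2n_0+1)\|f\|^2 \ . \qedhere
\]
\end{proof}

\section{The essential spectrum} \label{sec:ess}

\begin{prop} \label{ess}
The bottom of the essential spectrum of $L$ is $\lambda$.
\end{prop}

\begin{proof}
For the upper bound, let $\phi$ be any nonzero linear combination of translates of $\phi^{(n)}$ by multiples of $5n$. Then~\eqref{trap} gives $\|K\phi-\lambda\phi\|\leq2\|\nabla\phi\|\leq\frac2n\|\phi\|$. The function $Z_\phi$ differs from $X_{K\phi}$ by a constant. So Corollary~\ref{variance}, equation~\eqref{EX} and the inequality $d_t\leq D$ give
\[
\frac{\En(Z_\phi)}{\|Z_\phi\|^2}\leq\frac{\|K\phi\|^2}{\langle\phi,K\phi\rangle}\leq\frac{(\lambda+2/n)^2}\lambda \ .
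\]
For each $n$, this holds on an infinite-dimensional subspace of $\mathcal D$. By the min-max principle, the bottom of the essential spectrum is at most $\lambda$.

For the lower bound, let $\ell$ be large, and suppose first that $f$ has finite support contained in $\{h_\alpha\geq\ell^2\}$. On this set, Lemma~\ref{pigeon} gives $T_\alpha+R/\ell\geq1$. Applying Lemma~\ref{tall} with $\varepsilon=1/\ell$, followed by Proposition~\ref{energy}, we find that
\[
\|f\|^2\leq\frac{1+1/\ell}\lambda\,\En(f)+C_q\left(\frac{2\ell q^{\ell-1}}{1-q}+\frac1\ell\right)\big(\En(f)+\|f\|^2\big) \ .
\]
The constant $C_q$ does not depend on the present choice of $\ell$. Hence $\En(f)\geq\lambda_\ell\|f\|^2$ for such $f$, where $\lambda_\ell\to\lambda$ as $\ell\to\infty$.

Now let $\mathcal K$ be the finite set of plane partitions with $h_1,h_2,h_3<2\ell^2$. Suppose that $f$ has finite support and vanishes on $\mathcal K$. We separate the three directions by the localisation formula from the theory of Schr\"odinger operators~\cite[Chapter~3]{CFKS}. Define a vector $u(\pi)\in\mathbb R^3$ by $u_\alpha=\max(h_\alpha-\ell^2,0)$. On the support of $f$, we have $|u|\geq\ell^2$, and we put $\chi=u/|u|$. Expanding the squares gives
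\[
\sum_\alpha\En(\chi_\alpha f)=\En(f)+\E\sum_{c\in\Rem(\pi)}f(\pi)\,f(\pi-c)\,|\chi(\pi)-\chi(\pi-c)|^2 \ ,
\]
where only the terms with $f(\pi)f(\pi-c)\neq0$ are included. In these terms, $\chi(\pi)-\chi(\pi-c)$ vanishes unless $c$ lies on an axis, in which case its length is at most $2/\ell^2$. Each plane partition has at most six addable or removable cubes on the axes, so the last sum is at most $12\ell^{-4}\|f\|^2$. Applying the previous paragraph to each $\chi_\alpha f$ gives
\[
\En(f)\geq(\lambda_\ell-12\ell^{-4})\,\|f\|^2 \ .
\]
By the cutoff argument of Section~\ref{sec:form}, this holds for all $f\in\mathcal D$ that vanish on $\mathcal K$. These form a subspace of finite codimension, so $L$ has no essential spectrum below $\lambda_\ell-12\ell^{-4}$. Letting $\ell\to\infty$ completes the proof.
\end{proof}

\section{The mass gap} \label{sec:gap}

\begin{thm} \label{main}
There is an absolute constant $\kappa>0$ such that, for every $0<q<1$,
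\[
\frac{\lambda^2}{1+q} \leq \gamma \leq (1-\kappa\sqrt q)\,\lambda \ .
\]
The bottom of the essential spectrum of $L$ is $\lambda$, so $\gamma$ is an isolated eigenvalue of finite multiplicity. As $q\to0$, we have $\gamma = 1-\frac{3}{\sqrt2}\sqrt q+O(q)$.
\end{thm}

\begin{proof}
The lower bound is Corollary~\ref{lower} and the expansion is Proposition~\ref{smallq}. Since $\lambda=1-2\sqrt q+q$ and $3/\sqrt2>2.1$, the expansion gives the upper bound with $\kappa=0.1$ on some interval $(0,q_0]$. Corollary~\ref{false} gives it on $[q_0,e^{-1/4}]$ and Proposition~\ref{largeq} gives it on $[e^{-1/4},1)$, after decreasing $\kappa$. Finally, $\gamma$ belongs to the spectrum of $L$ and is less than $\lambda$, so Proposition~\ref{ess} shows that it lies in the discrete spectrum.
\end{proof}

Dividing by $\sqrt q$ returns us to the normalisation of Dijkgraaf, Orlando and Reffert.

\begin{cor}
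For every $0<q<1$, the essential spectrum of the three-dimensional crystal Hamiltonian $H$ begins at $q^{1/2}+q^{-1/2}-2$, and $H$ has a normalisable eigenstate whose energy lies strictly between $0$ and this value.
\end{cor}

\end{document}
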